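\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mag}{\mathrm{Mag}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\hull}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title{Face decomposition and reciprocity for the magnitude homology of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

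\begin{abstract}
Koizumi and Liu decomposed the magnitude homology of a real hyperplane arrangement over its faces, and Koizumi proved that the summands obey a reciprocity law.
We prove the face decomposition for every connected graph, with a notion of face defined by the metric alone, and we show that every face contributes.
We then determine for which graphs reciprocity holds: it is equivalent to an elimination axiom on parallel gated subgraphs.
In that case the faces satisfy a Solomon--Tits theorem, and the magnitude homology is torsion-free and determined by the face poset and the diameters of the faces.
Examples include arrangements drawn in buildings and incidence graphs of generalized polygons.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\A$ be a real central hyperplane arrangement.
Its \emph{tope graph} $\T(\A)$ has one vertex for each chamber, and the distance between two chambers is the number of hyperplanes separating them.
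Koizumi and Liu \cite{KL} studied the magnitude homology $MH_{k,\ell}$ of this graph, the theory by which Hepworth and Willerton \cite{HW} categorified Leinster's magnitude \cite{Leinster}.
They defined an interior part $MH^\circ_{k,\ell}$ from the chains that cross every hyperplane, and proved the following structure theorem.
Here $\A_\sigma$ is the set of hyperplanes through a face $\sigma$.

\begin{thm}[Koizumi--Liu {\cite[Theorem 6.8]{KL}}]\label{thm:KL}
We have $MH_{k,\ell}(\T(\A))\cong\bigoplus_\sigma MH^\circ_{k,\ell}(\T(\A_\sigma))$, where $\sigma$ runs over the faces of $\A$.
\end{thm}

They also conjectured a reciprocity law for the summands, which is now a theorem.

\begin{thm}[Koizumi \cite{K1}]\label{thm:K}
We have $MH^\circ_{k,\ell}(\T(\A))\cong MH_{k-\rank\A,\,\ell-\#\A}(\T(\A))$.
\end{thm}

Together these results compute the magnitude homology of $\T(\A)$ in terms of flags of faces \cite[Theorem 6.4]{K1}.
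Liu \cite{Liu} determined the mod $2$ cup product, and Koizumi \cite[Section 6]{K2} extended the computation to simple oriented matroids.
All of this work uses sign vectors, that is, an isometric embedding of the graph in a hypercube.
Our aim is to find the exact range of validity of the two theorems among all graphs.

A nonempty set $A$ of vertices of a connected graph $G$ is \emph{gated} if every vertex $x$ has a \emph{gate} $\pi_A(x)\in A$ with
\[
d(x,a)=d(x,\pi_A(x))+d(\pi_A(x),a)\qquad(a\in A).
\]
Every nonempty set $X$ of vertices lies in a smallest gated set $\hull{X}$, its \emph{gated hull}.
We define $MH^\circ_{k,\ell}(G)$ from the chains whose gated hull is $G$.
Two distinct vertices $x,y$ form an \emph{essential pair} if the poset $(x,y)_G$ of vertices strictly between them is not acyclic.
A \emph{face} of $G$ is a single vertex or the gated hull of an essential pair, and $\FF(G)$ is the set of faces.
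For tope graphs, these notions recover the faces and the interior homology of \cite{KL} (Example \ref{ex:tope}).
Our first result is that Theorem \ref{thm:KL} needs no hypothesis on the graph.

\begin{thm}[Face decomposition]\label{thm:A}
For every connected graph $G$, finite or infinite, we have
\[
MH_{k,\ell}(G)\cong\bigoplus_{F\in\FF(G)}MH^\circ_{k,\ell}(F)\qquad(k,\ell\geq0).
\]
No face can be omitted: $MH^\circ_{*,*}(F)\neq0$ for every $F\in\FF(G)$.
\end{thm}

Reciprocity does need a hypothesis, and we identify it.
Two gated sets $A,A'$ are \emph{parallel} if every vertex of either one is at distance $d(A,A')$ from the other.
A gated set $A''$ lies \emph{between} them if it is parallel to both and $d(A,A')=d(A,A'')+d(A'',A')$.
Two distinct parallel sets are \emph{adjacent} if no third one lies between them.
We define \emph{cells} recursively: a vertex is a cell, and the gated hull of two adjacent cells is a cell.

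\begin{thm}[Reciprocity]\label{thm:B}
For a connected graph $G$, the following conditions are equivalent.
\begin{itemize}
\item[(E)] Any two adjacent cells $A,A'$ satisfy $\diam\hull{A\cup A'}=\diam(A\cup A')$.
\item[(D)] Every essential pair $x,y$ satisfies $\diam\hull{x,y}=d(x,y)$.
\item[(R)] Every face $F$ has finite diameter, and there are an integer $r$ and an abelian group $S$, depending on $F$, such that
\[
MH^\circ_{k,\ell}(F)\cong S\otimes MH_{k-r,\,\ell-\diam F}(F)\qquad\text{for all }k,\ell.
\]
\end{itemize}
If they hold, then the faces are exactly the cells, and every face $F$ has the following properties.
\begin{enumerate}
\item Every gated subset of $F$ is a face, and all maximal chains of gated subsets of $F$ have the same length $r(F)$.
\item The poset $\partial F$ of proper gated subsets of $F$ has reduced homology only in degree $r(F)-1$, where it is a nonzero free abelian group $\St(F)$.
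\item Condition \textup{(R)} holds with $r=r(F)$ and $S=\St(F)$.
\end{enumerate}
\end{thm}

Condition (E) involves no homology.
In a tope graph, adjacent cells come from two faces of $\A$ that span the same flat and share a wall in it.
The condition then says that each hyperplane through this wall contains both faces or separates them.
This is a form of covector elimination, so we call (E) the \emph{elimination axiom}.
For tope graphs we have $\St(F)\cong\Z$, and (3) is Theorem \ref{thm:K}.
In general, reciprocity forces the magnitude homology to be torsion-free and given by a sum over flags of faces (Corollary \ref{cor:flag}).
This yields complete computations for graphs that embed in no hypercube.

Several ideas below have earlier sources.
Inserting a gate into a chain is the device behind the excision theorems of \cite{HW,BK} and the Morse matching of \cite[Section 5]{KL}.
A gluing argument like the one in Lemma \ref{lem:heads} is used in \cite[Section 4]{K1}.
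Lemma \ref{lem:morse} follows the pattern of the Solomon--Tits theorem \cite{Solomon}.
Gated subgraphs serve as cells in the description of complexes of oriented matroids by Knauer and Marc \cite{KM}, and in the work of Chepoi, Genevois and Knauer on mediangle graphs \cite{CGK}.
The proofs of Theorems \ref{thm:A} and \ref{thm:B} use neither Theorem \ref{thm:KL} nor Theorem \ref{thm:K}.

Section 2 collects background material, and Section 3 proves Theorem \ref{thm:A}.
Section 4 shows that (E) and (D) are equivalent.
Section 5 studies the faces and completes the proof of Theorem \ref{thm:B}.
Section 6 contains examples, and Section 7 lists open problems.

\subsection*{Convention}
Graphs are connected, simple and undirected, and may be infinite.
We identify a set of vertices with the subgraph it induces.
The homology of a poset is the integral homology of its order complex, and \emph{acyclic} means that all reduced groups vanish.
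The empty poset is not acyclic, since $\rH_{-1}(\varnothing)=\Z$.
In particular, the endpoints of an edge form an essential pair.

\section{Recollections}

\subsection{Metric graph theory}
Put $[x,y]_G=\{u\mid d(x,u)+d(u,y)=d(x,y)\}$, and write $u\leq_x v$ if $u\in[x,v]_G$.
This is a partial order on $G$.
We give $(x,y]_G=[x,y]_G\setminus\{x\}$ and $(x,y)_G=[x,y]_G\setminus\{x,y\}$ the order $\leq_x$.
The posets $(x,y)_G$ and $(y,x)_G$ are opposite to each other.

Gated sets are convex.
If $A\subseteq B$ and $B$ is gated, then $A$ is gated in $B$ if and only if it is gated in $G$, and in that case $\pi_A=\pi_A\pi_B$.
A nonempty intersection of gated sets is gated.
Indeed, project a vertex repeatedly onto members of the family that do not contain it.
Each step lowers the distance to every point of the intersection by the length of the step, so the process stops, and it stops at a gate.
Thus gated hulls exist.
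Whether a gated subgraph is a face depends only on its isomorphism type.

The definition of a gate shows that, for a gated set $A$ containing $y$,
\begin{equation}\label{eq:gate}
u\in A\cap[y,x]_G\quad\Longrightarrow\quad u\leq_y\pi_A(x)\leq_y x.
\end{equation}

\begin{thm}[Dress--Scharlau \cite{DS}]\label{thm:DS}
Let $A$ and $B$ be gated.
Then $\pi_A(B)$ is gated and equals $\{a\in A\mid d(a,B)=d(A,B)\}$.
The maps $\pi_A$ and $\pi_B$ restrict to mutually inverse isometries between $\pi_B(A)$ and $\pi_A(B)$.
\end{thm}

In particular, $\pi_A(B)$ and $\pi_B(A)$ are parallel, at distance $d(A,B)$.
Parallel sets $A,A'$ are isometric, they coincide if $d(A,A')=0$, and
\begin{equation}\label{eq:diam}
\diam(A\cup A')=\diam A+d(A,A').
\end{equation}

\subsection{Magnitude homology of graphs}
A \emph{chain} is a tuple $(x_0,\dots,x_k)$ of vertices with $x_{i-1}\neq x_i$, and its \emph{length} is $\sum_i d(x_{i-1},x_i)$.
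The group $MC_{k,\ell}(G)$ is free on the chains $(x_0,\dots,x_k)$ of length $\ell$.
The differential is $\partial=\sum_{i=1}^{k-1}(-1)^i\partial_i$, where $\partial_i$ deletes $x_i$ if $x_i\in[x_{i-1},x_{i+1}]_G$ and is zero otherwise.
Its homology is $MH_{k,\ell}(G)$.
The complex splits according to the endpoints, and we indicate the summands by the subscripts $x\to y$ and $x\to\bullet$.
For $\ell=d(x,y)>0$, dropping the endpoints identifies $MC_{*,\ell}(G)_{x\to y}$, up to signs, with the augmented chain complex $\widetilde C_{*-2}((x,y)_G)$; see \cite{KY}.
Hence
\begin{equation}\label{eq:geod}
MH_{k,d(x,y)}(G)_{x\to y}\cong\rH_{k-2}((x,y)_G).
\end{equation}
For finite $G$ we put $P_G(t,q)=\sum_{k,\ell}\rank MH_{k,\ell}(G)\,t^kq^\ell$.
The magnitude is $\Mag(G)=P_G(-1,q)$ \cite{HW}.

\subsection{Two lemmas on posets}

\begin{lem}\label{lem:prune}
Let $Q\subseteq P$ be lower sets of $(G\setminus\{x\},\leq_x)$.
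If no $u\in P\setminus Q$ forms an essential pair with $x$, then $Q\hookrightarrow P$ is an isomorphism on reduced homology.
\end{lem}

\begin{proof}
Add the elements of $P\setminus Q$ in order of their distance from $x$.
Adding $u$ attaches a cone over the acyclic poset $(x,u)_G$.
\end{proof}

\begin{lem}\label{lem:relative}
Let $Q$ be an upper set of a poset $P$, and let $M\subseteq P\setminus Q$.
Suppose that for each $p\in P\setminus Q$ there is exactly one $e\in M$ with $e\leq p$.
Then $H_i(P,Q)\cong\bigoplus_{e\in M}\rH_{i-1}(Q_{>e})$.
\end{lem}

\begin{proof}
The relative complex has a basis of simplices whose least element is outside $Q$.
It splits according to the element of $M$ below that least element.
The summand of $e$ is the complex of the pair $(P_{\geq e},Q_{>e})$, and $P_{\geq e}$ is a cone.
\end{proof}

\section{Face decomposition for arbitrary graphs}

\subsection{Interior magnitude homology}
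Since gated sets are convex, the nonzero terms of $\partial$ preserve the gated hull of a chain.

\begin{defn}
The \emph{interior magnitude complex} $MC^\circ_{*,\ell}(G)$ is the subcomplex spanned by the chains with $\hull{x_0,\dots,x_k}=G$.
Its homology is $MH^\circ_{*,\ell}(G)$.
\end{defn}

Sorting chains by their hulls gives $MC_{*,\ell}(G)=\bigoplus_A MC^\circ_{*,\ell}(A)$, where $A$ runs over all gated subgraphs.
Theorem \ref{thm:A} therefore follows from the next statement, applied to each $A$.

\begin{thm}[Vanishing theorem]\label{thm:vanish}
We have $MH^\circ_{*,*}(G)\neq0$ if and only if $G\in\FF(G)$.
\end{thm}

This is clear for a single vertex, so in the rest of this section $G$ has at least two vertices.

\subsection{Heads and tails}
We call a chain $(x_0,\dots,x_j)$ a \emph{head} if
\[
\hull{x_0,\dots,x_{j-1}}\neq G=\hull{x_0,\dots,x_j}.
\]
The heads from $x$ to $y$ of length $m$ span a subcomplex $K_{*,m}(x,y)$ of $MC_{*,m}(G)$.
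If $\hull{x,y}=G$, we put
\[
J(x,y)=\{u\in(x,y)_G\mid\hull{x,u}\neq G\},
\]
which is a lower set of $(x,y)_G$.

\begin{lem}\label{lem:heads}
If $m=d(x,y)$ and $\hull{x,y}=G$, then $K_{*,m}(x,y)\cong\widetilde C_{*-2}(J(x,y))$.
In all other cases $K_{*,m}(x,y)$ is acyclic.
\end{lem}

\begin{proof}
If $m<d(x,y)$, there are no chains.
If $m=d(x,y)$, every chain is geodesic, so $\hull{x_0,\dots,x_i}=\hull{x,x_i}$ for all $i$, and both assertions follow.
Now let $m>d(x,y)$.

For a gated set $A$ with $x\in A$ and $y\notin A$, let $K^A$ be the complex spanned by the chains $\vec x=(x_0,\dots,x_{j-1},y)$ of length $m$ with $x_0=x$ and $x_0,\dots,x_{j-1}\in A$.
Put $p=\pi_A(y)$ and
\[
s(\vec x)=\begin{cases}(-1)^j(x_0,\dots,x_{j-1},p,y),&\text{if }x_{j-1}\neq p;\\0,&\text{if }x_{j-1}=p.\end{cases}
\]
The gate property shows that $s$ preserves length.
It also shows that $x_{j-1}\in[x_{j-2},y]_G$ if and only if $x_{j-1}\in[x_{j-2},p]_G$, and in that case $x_{j-2}\neq p$.
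If $x_{j-1}\neq p$, then deleting $p$ in $\partial s(\vec x)$ returns $\vec x$, and the other terms cancel against $s\partial(\vec x)$.
If $x_{j-1}=p$, then $j\geq2$ because $m>d(x,y)$.
The only term of $\partial\vec x$ not killed by $s$ is then the deletion of $p$, and $s\partial(\vec x)=\vec x$.
Thus $\partial s+s\partial=\mathrm{id}$, and $K^A$ is acyclic.

These complexes are spanned by basis elements, and $K^A\cap K^B=K^{A\cap B}$.
By the Mayer--Vietoris sequence and induction on the number of terms, every finite sum of them is acyclic.
Passing to the colimit, we see that $K'=\sum_AK^A$ is acyclic.
Now $K'$ is spanned by the chains from $x$ to $y$ of length $m$ with $y\notin\hull{x_0,\dots,x_{j-1}}$.
It splits according to the hull of the whole chain, and the summand with hull $G$ is $K_{*,m}(x,y)$.
\end{proof}

\begin{prop}\label{prop:filtration}
The complex $MC^\circ_{*,\ell}(G)$ has a finite filtration by subcomplexes whose $m$-th graded piece is quasi-isomorphic to
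\[
\bigoplus_{\substack{d(x,y)=m\\ \hull{x,y}=G}}\widetilde C_{*-2}(J(x,y))\otimes MC_{*,\ell-m}(G)_{y\to\bullet}.
\]
\end{prop}

\begin{proof}
A chain $(x_0,\dots,x_k)$ with hull $G$ is uniquely the concatenation of a head $(x_0,\dots,x_j)$ and a tail $(x_j,\dots,x_k)$, and the tail is arbitrary.
Let $\Phi^m$ be spanned by the chains whose head has length at least $m$.
A nonzero term $\partial_i$ acts on the head if $i<j$, and on the tail if $i>j$.
In both cases the length of the head is unchanged.
If $\partial_j$ is nonzero, then $x_j\in[x_{j-1},x_{j+1}]_G$, so the new head is $(x_0,\dots,x_{j-1},x_{j+1})$, which is strictly longer.
Hence $\Phi^m$ is a subcomplex, and
\[
\Phi^m/\Phi^{m+1}\cong\bigoplus_{x,y}K_{*,m}(x,y)\otimes MC_{*,\ell-m}(G)_{y\to\bullet}.
\]
All these complexes are free, so the claim follows from Lemma \ref{lem:heads}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
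If an essential pair $x,y$ has hull $G$, then the groups \eqref{eq:geod} are direct summands of $MH^\circ_{*,*}(G)$, and one of them is nonzero.
Suppose that no essential pair has hull $G$, and let $\hull{x,y}=G$.
Then $(x,y)_G$ is acyclic.
No vertex of $(x,y)_G\setminus J(x,y)$ forms an essential pair with $x$, so $J(x,y)$ is acyclic by Lemma \ref{lem:prune}.
All graded pieces in Proposition \ref{prop:filtration} are therefore acyclic.
\end{proof}

\begin{rem}
Gated hulls cannot be replaced by convex hulls.
The essential pairs of the cycle $C_5$ are its edges, but the chain $(0,1,3)$ represents a nonzero class in $MH_{2,3}(C_5)$.
This class lies in the summand of chains with convex hull $C_5$.
\end{rem}

\section{The elimination axiom}

\subsection{Parallel gated subgraphs}

\begin{lem}\label{lem:parallel}
Let $A$ and $A'$ be parallel.
\begin{enumerate}
\item If $B\supseteq A$ is gated, then $\pi_B(A')$ lies between $A$ and $A'$, at distance $d(B,A')$ from $A'$.
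\item If $A''$ lies between $A$ and $A'$, then $A''\subseteq\hull{A\cup A'}$, and every set between $A''$ and $A'$ lies between $A$ and $A'$.
\item If $A\neq A'$, then some set between $A$ and $A'$ is adjacent to $A'$.
\item If $A$ and $A'$ are adjacent and $B\supseteq A$ is gated, then $d(B,A')<d(A,A')$ if and only if $B\supseteq A'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $\pi_{A'}(B)\supseteq\pi_{A'}(A)=A'$.
By Theorem \ref{thm:DS}, $A''=\pi_B(A')$ is parallel to $A'$, at distance $d(B,A')$.
For $a'\in A'$, the vertex $\pi_A(a')$ is the gate of $\pi_B(a')$ in $A$, and the two are at distance $d(A,A')-d(B,A')$.
These pairs exhaust $A$ and $A''$, so $A''$ is parallel to $A$ at that distance.

(2) Each vertex of $A''$ lies on a geodesic between its gates in $A$ and $A'$, which gives the inclusion.
Let $A_1$ lie between $A''$ and $A'$, and put $c=d(A,A'')+d(A'',A_1)$.
Every vertex of $A$ or $A_1$ is within $c$ of the other set.
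On the other hand, $d(A,A_1)\geq d(A,A')-d(A_1,A')=c$.
So $A_1$ is parallel to $A$ at distance $c$, as required.

(3) Among the sets other than $A'$ between $A$ and $A'$, take one nearest to $A'$, and apply (2).

(4) If $d(B,A')<d(A,A')$, then $\pi_B(A')\neq A$, so $\pi_B(A')=A'$ by (1). The converse is clear.
\end{proof}

We say that vertices are cells of \emph{level} $0$, and that the hull of two adjacent cells of level $i$ has level $i+1$.
By (2), adjacency of $A$ and $A'$ can be tested inside $\hull{A\cup A'}$.
Hence being a cell of level $i$ depends only on the isomorphism type of a gated subgraph.
In particular, a set parallel to a cell is a cell of the same level, and every cell has a level.

\subsection{Descending links}
An \emph{ideal} is a family $\K$ of gated sets that is closed under passing to gated subsets.
Given an ideal and parallel sets $A,A'$, we consider the following poset, ordered by inclusion:
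\[
D(A,A')=\{B\in\K\mid B\supseteq A,\ d(B,A')<d(A,A')\}.
\]
If $A$ and $A'$ are adjacent, then Lemma \ref{lem:parallel}(4) gives
\begin{equation}\label{eq:adjacent}
D(A,A')=\{B\in\K\mid B\supseteq\hull{A\cup A'}\}.
\end{equation}

\begin{lem}\label{lem:vertex}
For vertices $x\neq y$, the poset $D(y,x)$ is homotopy equivalent to the lower set
$I(y,x)=\{u\in(y,x]_G\mid\hull{y,u}\in\K\}$ of $(y,x]_G$.
\end{lem}

\begin{proof}
By \eqref{eq:gate}, the rules $f(B)=\pi_B(x)$ and $g(u)=\hull{y,u}$ define order-preserving maps between the two posets, with $gf(B)\subseteq B$ and $u\leq_y fg(u)$.
So $f$ and $g$ are homotopy inverse to each other.
\end{proof}

The next lemma relates the posets $D$ at consecutive levels.
We shall use it in both directions.

\begin{lem}\label{lem:exchange}
Let $A'$ and $A''$ be adjacent, and suppose that $E'=\hull{A'\cup A''}$ has the same finite diameter as $A'\cup A''$.
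\begin{enumerate}
\item Let $A$ be parallel to $A'$, with $A''$ between $A$ and $A'$.
Every gated set $E\supseteq A$ parallel to $E'$ satisfies
\[
d(E,E')=d(A,A''),\qquad\diam(E\cup E')=\diam(A\cup A').
\]
Moreover, $D(A,A'')\subseteq D(A,A')$, and
\begin{equation}\label{eq:exchange}
H_i\bigl(D(A,A'),D(A,A'')\bigr)\cong\bigoplus_E\rH_{i-1}(D(E,E')),
\end{equation}
where $E$ runs over those of these sets that belong to $\K$.
\item Every gated set $E$ parallel to $E'$ contains a set $A$ as in \textup{(1)}.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\delta=d(A,A'')$.
The set $A_1=\pi_{E'}(A)$ lies between $A'$ and $A$ by Lemma \ref{lem:parallel}(1).
Since $A'\cup A_1\subseteq E'$, the hypothesis and \eqref{eq:diam} give $d(A',A_1)\leq d(A',A'')$.
Hence $d(A,E')=d(A,A_1)\geq\delta$.
It follows that every vertex of $A$ is at distance $\delta$ from $E'$ and that $\pi_{E'}(A)=A''$.
This gives $d(E,E')=\delta$, and then the equality of diameters follows from \eqref{eq:diam}.

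Let $B\in\K$ contain $A$.
Then $\pi_{E'}(B)\supseteq A''$, so $d(B,A'')=d(B,E')$ by Theorem \ref{thm:DS}.
Therefore
\begin{equation}\label{eq:criterion}
B\in D(A,A'')\iff d(B,E')<\delta.
\end{equation}
Since $d(B,A')\leq d(B,A'')+d(A'',A')$, we also have $D(A,A'')\subseteq D(A,A')$.
This subset is an upper set.

Let $B\in D(A,A')\setminus D(A,A'')$, so that $d(B,E')=\delta$, and put $B_1=\pi_{E'}(B)$.
The gate property gives $d(B,A')\geq\delta+d(B_1,A')$, and hence $d(B_1,A')<d(A'',A')$.
As $B_1\supseteq A''$, Lemma \ref{lem:parallel}(4) shows that $B_1=E'$.
Thus $\pi_B(E')$ is parallel to $E'$.
It consists of the vertices of $B$ at distance $\delta$ from $E'$, so it contains $A$, and it is one of the sets $E$ in \eqref{eq:exchange}.
No other such set lies in $B$.
Indeed, if $E\subseteq B$, then $d(E,E')=\delta=d(B,E')$ forces $\pi_B=\pi_E$ on $E'$, so $E=\pi_B(E')$.

Conversely, let $E$ occur in \eqref{eq:exchange}.
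Then $d(E,A')=\delta<d(A,A')$, so $E\in D(A,A')$.
By \eqref{eq:criterion}, $E\notin D(A,A'')$, and the members of $D(A,A'')$ containing $E$ form $D(E,E')$.
Now \eqref{eq:exchange} follows from Lemma \ref{lem:relative}.

(2) Take $A=\pi_E(A'')$.
The map $\pi_{E'}$ sends $A$ bijectively onto $A''$, and $d(a,e)=d(E,E')+d(\pi_{E'}(a),e)$ for $a\in A$ and $e\in E'$.
Hence $A$ is parallel to $A''$ at distance $d(E,E')$, and to $A'$ at distance $d(E,E')+d(A'',A')$.
\end{proof}

\subsection{Equivalence of (E) and (D)}

\begin{prop}\label{prop:ED}
Conditions \textup{(E)} and \textup{(D)} are each equivalent to the following.
\begin{itemize}
\item[(A)] If $A\neq A'$ are parallel cells and the ideal $\K$ contains all gated sets of diameter at most $\diam(A\cup A')$, then $D(A,A')$ is acyclic.
\end{itemize}
\end{prop}

\begin{proof}
(E)$\Rightarrow$(A).
By (E) and induction on the level, cells have finite diameter.
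We use induction on $d(A,A')$.
If $A$ and $A'$ are adjacent, then $\hull{A\cup A'}\in\K$ by (E), so $D(A,A')$ is a cone by \eqref{eq:adjacent}.
Otherwise, choose $A''$ between $A$ and $A'$ and adjacent to $A'$, and apply Lemma \ref{lem:exchange}(1).
The pair $A,A''$ and all the pairs $E,E'$ consist of parallel cells at distance $d(A,A'')$, which is positive and less than $d(A,A')$.
Their unions have diameter at most $\diam(A\cup A')$.
So $D(A,A'')$ and all $D(E,E')$ are acyclic, and by \eqref{eq:exchange} so is $D(A,A')$.

(A)$\Rightarrow$(D).
We show by induction on $d(x,y)$ that a pair with $\diam\hull{x,y}>d(x,y)$ is not essential.
Let $\K$ consist of the gated sets of diameter at most $d(x,y)$.
Then $I(y,x)$ is acyclic by (A) and Lemma \ref{lem:vertex}, and it is contained in $(y,x)_G$.
If $u\in(y,x)_G\setminus I(y,x)$, then $\diam\hull{y,u}>d(y,u)$, so the pair $y,u$ is not essential by induction.
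Lemma \ref{lem:prune} shows that $(y,x)_G$ is acyclic.

(D)$\Rightarrow$(E).
We prove (A) and (E) for cells of level $i$ by induction on $i$.
At each level, (A) implies (E).
Indeed, let $A,A'$ be adjacent, and let $\K$ consist of the gated sets of diameter at most $\diam(A\cup A')$.
Then the poset \eqref{eq:adjacent} is acyclic and hence nonempty, which is (E).
In particular, the cells of the next level have finite diameter.

For $i=0$, condition (D) shows that $I(y,x)$ contains every $u\in(y,x]_G$ that forms an essential pair with $y$.
By Lemma \ref{lem:prune}, $I(y,x)$ has the homology of the cone $(y,x]_G$.
This proves (A) by Lemma \ref{lem:vertex}.

Now let $E\neq E'$ be parallel cells of level $i+1$, and let $\K$ be as in (A) for this pair.
Write $E'=\hull{A'\cup A''}$ with adjacent cells $A',A''$ of level $i$.
Lemma \ref{lem:exchange} applies by (E) at level $i$, and it gives a cell $A\subseteq E$ with $A\neq A''$ and
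\[
\diam(A\cup A'')<\diam(A\cup A')=\diam(E\cup E').
\]
So $D(A,A'')$ and $D(A,A')$ are acyclic by induction.
Since $E\in\K$, formula \eqref{eq:exchange} shows that $D(E,E')$ is acyclic.
\end{proof}

\section{Faces and reciprocity}

Until the proof of Theorem \ref{thm:B}, we assume that $G$ satisfies (E), (D) and (A).
These conditions pass to gated subgraphs, and all faces and cells have finite diameter.
When we study a gated subgraph $F$ of finite diameter $n>0$, we take $F$ as the ambient graph and $\K=\partial F$.
This ideal contains all gated subsets of $F$ of diameter less than $n$.

\subsection{The boundary of a face}

\begin{lem}\label{lem:morse}
Let $F$ be a gated subgraph of finite diameter $n>0$, and let $x\neq y$ be vertices of $F$.
If $\hull{x,y}\neq F$, then $D(y,x)$ is acyclic.
If $\hull{x,y}=F$, then $D(y,x)$, $J(y,x)$ and $(x,y)_F$ have the same reduced homology.
Moreover, for every $x\in F$,
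\begin{equation}\label{eq:morse}
\rH_i(\partial F)\cong\bigoplus_{\substack{y:\ d(x,y)=n\\ \hull{x,y}=F}}\rH_{i-1}((x,y)_F).
\end{equation}
\end{lem}

\begin{proof}
We use Lemma \ref{lem:vertex}.
If $\hull{x,y}\neq F$, then $x$ is the greatest element of $I(y,x)$.
Otherwise $I(y,x)=J(y,x)$.
A vertex $u\in(y,x)_F\setminus J(y,x)$ has $\hull{y,u}=F$ and $d(y,u)<n$, so the pair $y,u$ is not essential by (D).
Thus Lemma \ref{lem:prune} applies.

Next put $Q_m=\{B\in\partial F\mid d(x,B)\leq m\}$.
Then $Q_0$ is a cone and $Q_n=\partial F$.
Each $B\in Q_m\setminus Q_{m-1}$ contains exactly one vertex at distance $m$ from $x$, namely its gate.
By Lemma \ref{lem:relative},
\[
H_i(Q_m,Q_{m-1})\cong\bigoplus_{d(x,y)=m}\rH_{i-1}(D(y,x))\qquad(m\geq1).
\]
For $m<n$ this vanishes by (D) and the first part.
The case $m=n$ then gives \eqref{eq:morse}.
\end{proof}

Consequently $F$ is a face if and only if $\partial F$ is not acyclic.
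In that case \emph{every} vertex of $F$ belongs to an essential pair at distance $n$ with hull $F$.

\begin{lem}\label{lem:grow}
Let $A'$ be a face, let $A$ be parallel to $A'$, and let $B\supsetneq A'$ be gated.
If $d(A,B)=d(A,A')$, then $\diam(A\cup B)>\diam(A\cup A')$.
In particular, $\diam B>\diam A'$.
\end{lem}

\begin{proof}
Take $z\in B\setminus A'$ and put $x'=\pi_{A'}(z)$.
Since $A'$ is a face, some $v'\in A'$ has $d(v',x')=\diam A'$.
Put $v=\pi_A(v')$.
The hypothesis gives $\pi_B(v)=v'$, so $d(v,z)=d(A,A')+\diam A'+d(x',z)$.
Now use \eqref{eq:diam}.
The last assertion is the case $A=A'$.
\end{proof}

We call two gated subsets $A,A'$ of $F$ \emph{opposite} if they are parallel and $\diam(A\cup A')=n$.
Suppose that $A,A'$ are opposite cells, and that $A''\neq A$ lies between them and is adjacent to $A'$.
Put $E'=\hull{A'\cup A''}$.
Since $\diam(A\cup A'')<n$, the poset $D(A,A'')$ is acyclic by (A).
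So Lemma \ref{lem:exchange} gives
\begin{equation}\label{eq:shift}
\rH_i(D(A,A'))\cong\bigoplus_E\rH_{i-1}(D(E,E')),
\end{equation}
where $E$ runs over the gated sets that contain $A$ and are parallel to $E'$.
Each of them is a cell opposite to $E'$ and different from it.

\begin{lem}\label{lem:cellface}
Every cell is a face.
\end{lem}

\begin{proof}
Let $F=\hull{E\cup E'}$ with adjacent cells $E,E'$.
They are opposite by (E).
The poset $D(E,E')$ is empty by \eqref{eq:adjacent}, so it is not acyclic.
Suppose we have distinct opposite cells $E,E'$ of positive level such that $D(E,E')$ is not acyclic.
By Lemma \ref{lem:exchange}(2) and \eqref{eq:shift}, there is such a pair one level lower.
We end with vertices $x\neq y$ for which $D(y,x)$ is not acyclic.
By Lemma \ref{lem:morse}, they form an essential pair with hull $F$.
\end{proof}

\begin{prop}\label{prop:structure}
Let $F$ be a face of diameter $n>0$.
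Then every gated subset of $F$ is a cell, and all maximal chains of gated subsets of $F$ have the same length $r$.
The reduced homology of $\partial F$ is free and concentrated in degree $r-1$.
\end{prop}

\begin{proof}
We call a cell $A'\subsetneq F$ \emph{active} if $D(A,A')$ is not acyclic for some $A$ opposite to $A'$.
Every vertex is active by Lemma \ref{lem:morse}.
We say that a gated set \emph{covers} $A'$ if it is minimal among the gated sets that properly contain $A'$.

Let $A'$ be active, and let $A$ be any set opposite to $A'$.
By Lemmas \ref{lem:cellface} and \ref{lem:grow}, $\diam A'<n$, so $A\neq A'$.
Let $B$ be gated with $A'\subsetneq B\subseteq F$.
Since $\diam(A\cup B)\leq n$, Lemma \ref{lem:grow} gives $d(A,B)<d(A,A')$.
Thus $\pi_B(A)\neq A'$.
By Lemma \ref{lem:parallel}, there is a set $A''\subseteq B$ that lies between $A$ and $A'$ and is adjacent to $A'$.
The cell $E'=\hull{A'\cup A''}$ lies in $B$, and it covers $A'$.
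Indeed, let $A'\subsetneq B_1\subseteq E'$ with $B_1$ gated.
By (E) and Lemma \ref{lem:grow} we have $d(A'',B_1)<d(A'',A')$, so $B_1=E'$ by Lemma \ref{lem:parallel}(4).

We conclude that every such $B$ contains a cover of $A'$.
Taking for $B$ a given cover $E'$, we see that $E'$ is a cell.
We also see that, for \emph{every} $A$ opposite to $A'$, we have $E'=\hull{A'\cup A''}$ with $A''$ as above.
There are two cases.
\begin{enumerate}
\item[(a)] If $E'=F$, then $\diam(A'\cup A'')=n$ by (E). Hence $A''=A$, and $D(A,A')$ is empty by \eqref{eq:adjacent}.
\item[(b)] If $E'\neq F$, then $\diam E'<n$. Hence $A''\neq A$, and \eqref{eq:shift} holds. In particular, $E'$ is active.
\end{enumerate}
Diameters increase strictly along covers.
So any gated set $B\subseteq F$ is reached from any of its vertices by finitely many covers, and $B$ is a cell.
If $B\neq F$, it is active.
By Lemma \ref{lem:grow}, every chain of gated subsets of $F$ has length at most $n$.

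Let $\{x\}=A'_0\subsetneq A'_1\subsetneq\dots\subsetneq A'_r=F$ be a maximal chain.
For $i<r$ and every $A$ opposite to $A'_i$, the reduced homology of $D(A,A'_i)$ is free and concentrated in degree $r-i-2$.
This follows by descending induction on $i$, from (a) for $i=r-1$ and from (b) otherwise.
Taking $i=0$ in this statement and using Lemma \ref{lem:morse}, we find that $\rH_*(\partial F)$ is free and concentrated in degree $r-1$.
It is nonzero, so $r$ does not depend on the chain.
\end{proof}

\subsection{Proof of reciprocity}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Conditions (E) and (D) are equivalent by Proposition \ref{prop:ED}.
If (R) holds, then $MH^\circ_{*,\ell}(F)=0$ for every face $F$ and all $\ell<\diam F$.
By \eqref{eq:geod}, this implies (D).

Now assume (E) and (D).
A vertex $F$ satisfies (1)--(3) with $r(F)=0$ and $\St(F)=\Z$.
For the other faces, Lemma \ref{lem:cellface} and Proposition \ref{prop:structure} give (1) and (2), and they show that faces and cells coincide.
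It remains to prove (3), which implies (R).

Let $n=\diam F>0$ and $r=r(F)$, and apply Proposition \ref{prop:filtration} to $F$.
By Lemma \ref{lem:morse}, $J(x,y)$ has the reduced homology of $(x,y)_F$.
So by (D), the graded pieces with $m\neq n$ are acyclic.
For $m=n$, formula \eqref{eq:morse} shows that $\rH_*((x,y)_F)$ is free and concentrated in degree $r-2$.
The K\"unneth formula gives
\[
MH^\circ_{k,\ell}(F)\cong\bigoplus_{y\in F}\Biggl(\bigoplus_{\substack{x:\ d(x,y)=n\\ \hull{x,y}=F}}\rH_{r-2}((x,y)_F)\Biggr)\otimes MH_{k-r,\ell-n}(F)_{y\to\bullet}.
\]
By \eqref{eq:morse} with base point $y$, the inner sum is isomorphic to $\St(F)$ for every $y$.
Summing over $y$ proves (3).
\end{proof}

We write $b(F)=\rank\St(F)$.

\begin{cor}\label{cor:flag}
If $G$ satisfies \textup{(E)}, then
\[
MH_{k,\ell}(G)\cong\bigoplus_{F_1\supseteq\dots\supseteq F_m\ni v}\St(F_1)\otimes\dots\otimes\St(F_m).
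\]
Here $m\geq0$, $v$ is a vertex, and the $F_i$ are faces of positive diameter with $\sum_ir(F_i)=k$ and $\sum_i\diam F_i=\ell$.
In particular, $MH_{k,\ell}(G)$ is free abelian, and it is determined by the poset $\FF(G)$ and the diameters of the faces.
If $G$ is finite, then
\begin{equation}\label{eq:series}
P_G(t,q)=\sum_{F\in\FF(G)}b(F)\,t^{r(F)}q^{\diam F}P_F(t,q).
\end{equation}
\end{cor}

\begin{proof}
Theorems \ref{thm:A} and \ref{thm:B} give
\[
MH_{k,\ell}(G)\cong\bigoplus_{F\in\FF(G)}\St(F)\otimes MH_{k-r(F),\,\ell-\diam F}(F).
\]
This yields \eqref{eq:series}, and the first formula follows by induction on $\ell$.
The poset $\FF(G)$ determines each $\partial F$ by Theorem \ref{thm:B}(1).
\end{proof}

At $t=-1$, formula \eqref{eq:series} extends the face decomposition of magnitude \cite[Theorem 3.7]{KL}, with the new multiplicities $b(F)$.

\section{Examples}

\begin{prop}
If $G$ satisfies \textup{(E)}, then so does every convex subgraph $Y$ of $G$.
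\end{prop}

\begin{proof}
We check (D).
An essential pair $x,y$ of $Y$ is essential in $G$; let $F$ be its hull in $G$.
For $z\in Y$ we have $\pi_F(z)\in[z,x]_G\subseteq Y$.
Hence $F\cap Y$ is gated in $Y$, and its diameter is at most $d(x,y)$.
\end{proof}

\subsection{Arrangements in buildings}
Let $W$ be a finite reflection group on $\R^d$, possibly trivial, and let $\Delta$ be a building of type $W$.
Let $\A$ be a $W$-invariant central arrangement that contains all reflecting hyperplanes of $W$.
We realize $\Delta$ by gluing closed Weyl chambers along their walls.
Each apartment is then a copy of $\R^d$, with coordinates defined up to $W$, so $\A$ cuts the whole realization into cones.

Let $\T(\Delta,\A)$ be the graph whose vertices are the $d$-dimensional cones, two of them being joined if they share a cone of dimension $d-1$.
For a cone $\sigma$, its \emph{star} $\T_\sigma$ is the set of vertices whose closure contains $\sigma$.
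In any apartment through $\sigma$, let $\#\A_\sigma$ be the number of hyperplanes containing $\sigma$, and let $m(\sigma)$ be the number of reflecting ones among them.

We use two facts about a tope graph $\T(\A)$.
Stars are gated, and the gate is the Tits product \cite[Section 2]{KL}.
By the theorem of Edelman and Walker \cite[Theorem 2.2]{EW}, the open interval between two distinct chambers is homotopy equivalent to $S^{\codim\sigma-2}$ if the closed interval is the star of a face $\sigma$, and it is contractible otherwise.

\begin{prop}\label{prop:building}
The graph $\T(\Delta,\A)$ satisfies \textup{(E)}.
Its faces are the stars $\T_\sigma$, and we have $r(\T_\sigma)=\codim\sigma$ and $\diam\T_\sigma=\#\A_\sigma$.
If every panel of $\Delta$ lies in exactly $\theta+1$ chambers, then $b(\T_\sigma)=\theta^{m(\sigma)}$.
\end{prop}

\begin{proof}
Write $c(x)$ for the chamber of $\Delta$ that contains a vertex $x$.
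We use the following standard facts \cite[Chapter 4]{AB}.
Any two chambers lie in an apartment, and an apartment contains all minimal galleries between its chambers.
For a chamber $c$ of an apartment $\Sigma$, the retraction $\rho_{\Sigma,c}$ onto $\Sigma$ is an isomorphism on each apartment containing $c$.

Retractions do not increase distances in $\T(\Delta,\A)$.
So the vertices in an apartment form an isometric copy of $\T(\A)$, and $\rho_{\Sigma,c(x)}$ preserves distances from $x$.
This copy is convex.
Indeed, a geodesic between vertices $x,y$ of $\Sigma$ retracts to a geodesic of $\T(\A)$.
The steps at which it changes the chamber of $\Delta$ correspond to the reflecting hyperplanes separating $x$ and $y$.
It therefore follows a minimal gallery, and it stays in $\Sigma$.

Next, stars are gated.
Given a vertex $z$, choose an apartment $\Sigma$ containing $z$ and $\sigma$.
Let $p$ be the gate of $z$ in the star of $\sigma$ within $\Sigma$, and put $\rho=\rho_{\Sigma,c(p)}$.
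For $v\in\T_\sigma$, the vertex $\rho v$ lies in that star, so
\[
d(z,v)\geq d(z,\rho v)=d(z,p)+d(p,\rho v)=d(z,p)+d(p,v).
\]
Any two vertices of $\T_\sigma$ lie in an apartment through $\sigma$, and so $\diam\T_\sigma=\#\A_\sigma$.

By convexity and the Edelman--Walker theorem, the essential pairs are the pairs of distinct vertices of a star $\T_\sigma$ at distance $\#\A_\sigma$.
Their intervals are homotopy spheres of dimension $\codim\sigma-2$.
This proves (D).
The hull of such a pair is a face in $\T_\sigma$ of the same diameter, so it equals $\T_\sigma$ by Lemma \ref{lem:grow}.
By \eqref{eq:morse}, we have $r(\T_\sigma)=\codim\sigma$, and $b(\T_\sigma)$ counts the vertices of $\T_\sigma$ at distance $\#\A_\sigma$ from a given $x\in\T_\sigma$.
In the residue of $\Delta$ at $\sigma$, each chamber opposite to $c(x)$ contains exactly one such vertex, and the other chambers contain none.
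There are $\theta^{m(\sigma)}$ opposite chambers.
\end{proof}

\begin{ex}\label{ex:tope}
For trivial $W$ we obtain $\T(\A)$, with $b=1$ for all faces.
The two definitions of interior homology agree in this case.
All gated subgraphs are stars, by Theorem \ref{thm:B}(1).
So a chain that crosses every hyperplane has hull $\T(\A)$.
A chain that misses a hyperplane lies in a halfspace $Y$, which is a convex subgraph whose faces are proper stars.
By Theorem \ref{thm:A} for $Y$, the chains of $Y$ that lie in no proper star span an acyclic complex.
Splitting by the set of hyperplanes crossed, we see that the chains with hull $\T(\A)$ that miss a hyperplane contribute no homology.
Thus Theorems \ref{thm:A} and \ref{thm:B} contain Theorems \ref{thm:KL} and \ref{thm:K}.
\end{ex}

\begin{ex}
Let $\A$ be defined by $z(x^2-z^2)(y^2-z^2)$, and let $W$ be generated by $z\mapsto-z$.
Let $\Delta$ consist of $\theta+1$ points, so that its realization is $\theta+1$ halfspaces glued along $z=0$.
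For $\theta\geq2$, the graph $G=\T(\Delta,\A)$ contains triangles, so it embeds in no hypercube.
It is not the chamber graph of a building either, because some vertices lie in three maximal cliques and others in four.

Each halfspace contains $9$ vertices, $12$ edges and $4$ squares, all of which are faces.
The plane $z=0$ contributes four cliques $K_{\theta+1}$ and four faces with $(r,\diam,b)=(2,3,\theta)$.
Each of the latter contains two of the cliques, as well as three vertices and two edges from every halfspace.
The graph $G$ itself has $(r,\diam,b)=(3,5,\theta)$.
With $u=tq$, formula \eqref{eq:series} gives
\begin{multline*}
P_G=\frac{\theta+1}{1-\theta t^3q^5}\biggl[9+\frac{24u}{1-u}+\frac{16u^2}{(1-u)^2}+\frac{4\theta u}{1-\theta u}\\
+\frac{4\theta t^2q^3}{1-\theta t^2q^3}\Bigl(3+\frac{4u}{1-u}+\frac{2\theta u}{1-\theta u}\Bigr)\biggr].
\end{multline*}
For $\theta=1$ this is the graphic arrangement of $K_4\setminus e$.
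The coefficients $18$, $56$, $88$, $24$, $18$, $80$ in bidegrees $(0,0)$, $(1,1)$, $(2,2)$, $(2,3)$, $(3,5)$, $(4,6)$ agree with the table in \cite[Appendix A]{KL}.
\end{ex}

\subsection{Generalized polygons}

\begin{ex}
Let $G$ be a finite bipartite graph of diameter $m\geq2$ and girth $2m$, with $v$ vertices and $e$ edges.
Edges of a bipartite graph are gated.
If $1<d(x,y)<m$, then the geodesic from $x$ to $y$ is unique, so $(x,y)_G$ is contractible.
Hence (D) holds.
Opposite vertices of a $2m$-cycle have a disconnected open interval.
By Lemma \ref{lem:grow}, the faces are therefore the vertices, the edges and $G$.
So $\partial G$ is the barycentric subdivision of $G$, and
\[
P_G(t,q)=\frac{1}{1-(e-v+1)\,t^2q^m}\Bigl(v+\frac{2e\,tq}{1-tq}\Bigr).
\]
This determines the magnitude homology of the Heawood graph, where $(v,e,m)=(14,21,3)$, and of the Tutte--Coxeter graph, where $(v,e,m)=(30,45,4)$.
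Both were tabulated by computer for small lengths in the appendix of \cite{HW}.
\end{ex}

\section{Open problems}

Theorem \ref{thm:A} reduces the magnitude homology of any graph to that of its faces, but it does not compute the summands when (E) fails.
We also leave the following questions open.

\begin{enumerate}
\item Can the finite faces satisfying (E) be classified?
For instance, which of them have $b(F)>1$ and $r(F)\geq3$, besides those in Proposition \ref{prop:building}?
\item In condition (R), the shift in length is the diameter of the face, as it is for arrangements.
Does (E) still follow if an arbitrary shift is allowed for each face?
\end{enumerate}

\end{document}
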